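\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\Lc}{\mathcal{L}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}

\begin{document}

\title[One Gluing Suffices]{One Gluing Suffices to Encode Metric Structures as Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson \cite{Hanson} showed that the metric structures of diameter at least $r>0$ in a countable signature are uniformly and computably bi-interpretable with the members of an elementary class of pure metric spaces. We give a short proof, in which the sorts and the graphs of the predicates are glued together by a single two-case formula, with no preliminary change of signature. We also determine how the theorem's clause on strong infinite dimensionality has to be read.
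\end{abstract}

\maketitle

\section{Introduction}

\noindent Graphs are as complicated as any other discrete structures, in the following classical sense \cite{Hodges}.

\begin{fact}
The structures with at least two elements in a given finite signature are uniformly bi-interpretable with the members of a finitely axiomatizable class of graphs.
\end{fact}

Hanson \cite[Theorem 6.1]{Hanson} found the counterpart of this for the continuous logic of \cite{MTFMS}, with metric spaces in the role of graphs. Our purpose is to give a simpler proof of his theorem, which we state in full as Theorem~\ref{thm:main}.

\begin{namedtheorem}[Summary of Theorem~\ref{thm:main}]
Fix a countable metric signature $\Lc$ and $r>0$. The $\Lc$-structures of diameter at least $r$ are uniformly bi-interpretable with the models of a theory of pure metric spaces. The translation is computable in both directions. It respects embeddings, $d$-finiteness, and weak infinite dimensionality, and, away from one point, local compactness and local finite dimensionality.
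\end{namedtheorem}

Hanson's proof, the only one we know of, changes the signature three times. It lowers the arities, merges the sorts, and makes the predicates Lipschitz by computing a common concave modulus of continuity. Each change needs its own axioms and its own computability argument. The resulting structure is then spread over infinitely many copies of itself, with a metric given by ten clauses.

Two observations make all three reductions unnecessary. First, every function is $1$-Lipschitz on its own graph. So if each predicate is stored on a separate copy of its domain, the moduli of continuity play no part in the construction. Second, when a sequence of spaces is shrunk geometrically, a Lipschitz function on the product of two of them can be stored at the scale of the \emph{smaller} one, and this can be done for all pairs at once. So sorts, projections, and predicates fit into one disjoint union. Its triangle inequality takes two lines, and it has one bad point instead of infinitely many.

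Several ingredients come from \cite{Hanson}: pieces shrinking to a limit point (compare \cite{Unbounded}), a distant tag point, Lipschitz functions stored as offsets in distances, and the two-point imaginary. Extra copies of sorts that record projections, and predicates stored as distances to definable points, appear in \cite[Theorem 6.2]{Hanson}, which treats finitely many sorts and bounded arity. Similar devices were used earlier to realize Polish groups as isometry groups \cite{GK,Melleray,Niemiec}, and remetrizing a space by the graph of a function is standard in topology. What we add is the way these are combined in Lemma~\ref{lem:glue} and Definition~\ref{defn:X}.

One clause needs a comment. In \cite{Hanson} the encoding is said not to be strongly infinite dimensional when the original structure is not. The proof there begins by making the domains of the predicates into sorts, so the hypothesis it uses covers these domains as well as the original sorts. We prove the clause in that form. If the hypothesis is put on the original sorts alone, the clause is still true for arity at most two (Theorem~\ref{thm:binary}), but for a ternary predicate no encoding can satisfy it (Proposition~\ref{prop:sharp}). These two supplements are not used in the proof of Theorem~\ref{thm:main}.

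\section{Preliminaries}

\noindent We work in the setting of \cite{Hanson}. Signatures are many-sorted and relational, with a designated home sort $H$. (A function $f$ is replaced by the predicate $d(f(\bar x),y)$.) Sorts are non-empty complete metric spaces of diameter at most $1$. We write $\delta$ for their metrics, and for the maximum metric on finite products of sorts, keeping $d$ for the space to be constructed. Each predicate $P$ maps a finite product of sorts, its \emph{domain}, to $[0,1]$ and satisfies
\[
|P(\bar a)-P(\bar b)|\le\Delta_P(\delta(\bar a,\bar b)).
\]
Here $\Delta_P:[0,1]\to[0,1]$ is continuous, vanishes at $0$, and is part of the signature. For $0<r\le 1$, the class of $\Lc$-structures in which $H$ has diameter at least $r$ is written $C_{\Lc,r}$. We allow pure metric spaces to have diameter up to $2$; halving all distances restores the usual bound.

Formulas are bounded and real-valued. A predicate is \emph{definable} if it is a uniform limit of formulas without parameters. A closed set $D$ is definable if $d(x,D)$ is, and a map $f$ is definable if $d(f(x),y)$ is. The word \emph{uniformly} means that one definition works throughout the class under discussion. If a formula $\chi$ is the indicator function of a non-empty set $D$, then $\inf_{x\in D}\varphi$ is expressed by the formula
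\[
\inf_x\big(\varphi+K(1-\chi(x))\big),
\]
where $K$ is the length of an interval containing all possible values of $\varphi$. Suprema are similar. In particular $D$ is definable.

\begin{defn}
\begin{enumerate}[label=(\roman*)]
\item An \emph{imaginary expansion} is obtained by repeatedly adding, as new sorts, finite or countable products, definable subsets, and completed quotients by definable pseudo-metrics. Each comes with predicates for its projection, inclusion, or quotient maps. The new sorts are \emph{imaginaries}. Two structures on the same sorts are \emph{interdefinable} if the metrics and predicates of each are definable in the other.
\item A signature is \emph{computable} if its symbols, arities, and moduli are uniformly computable. A theory is \emph{computable} if it is a computable list of conditions with computable connectives. A \emph{presentation} of a separable structure lists a dense sequence in each sort and supplies arbitrarily good approximations to the metrics and predicates at the listed points.
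\item Work in a monster model, with $\bar a$ a finite tuple and $C$ a small set. The type $\operatorname{tp}(\bar a/C)$ is \emph{$d$-finite} \cite{dfinite} if for each finite tuple $\bar b$ and $\varepsilon>0$ there is $\eta>0$ with the following property: every realization of the type within $\eta$ of $\bar a$ is the image of $\bar a$ under an automorphism over $C$ that moves $\bar b$ by at most $\varepsilon$. It is \emph{uniformly $d$-finite} if $\eta$ can be chosen to depend only on $\varepsilon$ and the length and sorts of $\bar b$.
\item A metric space is \emph{weakly infinite dimensional} if for each sequence $(E_j,F_j)_{j<\omega}$ of pairs of disjoint closed sets there are continuous real functions $f_j$, equal to $-1$ on $E_j$ and $1$ on $F_j$, with no common zero. (This includes the finite dimensional spaces \cite{Engelking}.) Otherwise it is \emph{strongly infinite dimensional}.
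\end{enumerate}
\end{defn}

\section{Disjoint Unions with Links}

\noindent The following lemma contains all of the geometry in the proof. We call the spaces $B_n$ \emph{blocks} and the functions $R_{mn}$ \emph{links}.

\begin{lem}\label{lem:glue}
Let $(B_n,\rho_n)_{n<\omega}$ be non-empty complete metric spaces of diameter at most $1$. For $m<n$, let $R_{mn}:B_m\times B_n\to[0,1]$ be $1$-Lipschitz in each variable. Then
\begin{equation}\label{eq:d}
d(x,y)=d(y,x)=
\begin{cases}
4^{-n}\rho_n(x,y) & x,y\in B_n,\\
4^{-m}+4^{-n}R_{mn}(x,y) & x\in B_m,\ y\in B_n,\ m<n
\end{cases}
\end{equation}
is a metric on $\bigsqcup_n B_n$. Its completion has exactly one further point $\infty$, which is at distance $4^{-n}$ from each point of $B_n$. Every block is clopen in the completion.
\end{lem}

\begin{proof}
There is nothing to check for a triangle inside one block. If $y,z\in B_n$ and $x$ lies in another block, then
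\[
|d(x,y)-d(x,z)|\le 4^{-n}\rho_n(y,z)=d(y,z)\le 4^{-n}\le d(x,y).
\]
If $x\in B_\ell$, $y\in B_m$, and $z\in B_n$ with $\ell<m<n$, then
\[
|d(x,y)-d(x,z)|\le 4^{-m}\le d(y,z)\le 4^{-\ell}\le d(x,y).
\]
Each chain gives all three inequalities for its triangle.

The block $B_n$ is complete and is at distance at least $4^{-n}$ from its complement. So a Cauchy sequence either converges within a block or has block indices tending to infinity. All sequences of the second kind are Cauchy and equivalent to one another, and \eqref{eq:d} gives the distance to their limit.
\end{proof}

\section{Replacing Predicates by Their Graphs}

\noindent Fix a countable signature $\Lc$. We now choose the blocks and links.

\begin{defn}\label{defn:X}
Let $\A$ be an $\Lc$-structure. Take
\begin{itemize}
\item a one-point block $B_0=\{t\}$;
\item for each sort $S$, a \emph{sort block} $B_S$, which is a copy of $S$;
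\item for each predicate $P$ with domain $S_1\times\dots\times S_k$, a \emph{predicate block} $B_P$, which is a copy of the domain, and \emph{argument blocks} $B_{P,1},\dots,B_{P,k}$, which are copies of $S_1,\dots,S_k$.
\end{itemize}
Number the blocks, effectively in $\Lc$, so that $B_1=B_H$, and put a one-point block at each unused index. We use names and numbers interchangeably as subscripts. Thus each $B_n$ is a copy of a finite, possibly empty, product of sorts. Write $c_n$ for the map from that product onto $B_n$, and $x_1,x_2,\dots$ for the coordinates of $x\in B_n$.

The \emph{label} $p_n:B_n\to[0,1]$ is $P$ if $B_n=B_P$, and is $0$ on all other blocks. Give $B_n$ the metric of the graph of its label,
\begin{equation}\label{eq:rho}
\rho_n(x,y)=\max\big\{\max_i\delta(x_i,y_i),\ |p_n(x)-p_n(y)|\big\},
\end{equation}
where an empty maximum is $0$. Write $R(x,y)$ for the link between the blocks of $x$ and $y$, taken in either order, and put
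\begin{align}
R(t,x)&=\tfrac12(1+p_n(x)) && \text{for }x\in B_n,\ n\ge1,\label{eq:tag}\\
R(x,y)&=\delta(x_i,y_1) && \text{for }x\in B_P,\ y\in B_{P,i},\label{eq:proj}\\
R(y,b)&=\delta(y_1,b_1) && \text{for }y\in B_{P,i},\ b\in B_{S_i}.\label{eq:copy}
\end{align}
All other links are $0$. Let $X^\A=\{\infty\}\cup\bigsqcup_nB_n$ be the space given by Lemma~\ref{lem:glue}.
\end{defn}

The links are $1$-Lipschitz in each variable by \eqref{eq:rho}. We have $\delta\le\rho_P\le\max\{\delta,\Delta_P\circ\delta\}$ on predicate blocks and $\rho_n=\delta$ on the others, so the blocks are complete and the lemma applies. We record two features of the construction.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} Each $d(c_m(\bar a),c_n(\bar b))$ is given by a quantifier-free $\Lc$-formula that does not depend on $\A$.
\item\label{B} Each $c_n$ and its inverse are uniformly continuous, with moduli that do not depend on $\A$.
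\end{enumerate}
From now on we identify the points of $S$ with those of $B_S$.

\section{Definability in Both Directions}

\noindent We first read the structure off from the metric.

\begin{lem}\label{lem:decode}
The blocks, the point $\infty$, the maps $c_n$, and the metrics and predicates of $\A$ are uniformly definable in the pure metric space $X^\A$.
\end{lem}

\begin{proof}
Every distance from $t$ is $0$ or at least $1$. Every other point $x$ is at a distance in $[\frac14,\frac12]$ from some point: use $\infty$ if $x\in B_1$, and a point of $B_1$ otherwise. So the formulas
\[
\chi(x)=\max\Big\{0,\ 1-4\sup_y\min\{d(x,y),1-d(x,y)\}\Big\},\qquad
h(x)=\sup_y\chi(y)d(x,y)
\]
give the indicator of $\{t\}$ and the distance to $t$. By \eqref{eq:tag}, $h$ maps $B_n$ into $J_n$, where $J_0=\{0\}$ and $J_n=[1+\frac12 4^{-n},1+4^{-n}]$ for $n\ge1$. Also $h(\infty)=1$. The $J_n$ are disjoint clopen subsets of the compact set $Z=\{1\}\cup\bigcup_nJ_n$. Let $\chi_n$ be the composite of $h$ with a rational piecewise linear function that is $1$ on $J_n$ and $0$ on $Z\setminus J_n$. Then $\chi_n$ is the indicator of $B_n$, so we may quantify over blocks. The point $\infty$ is definable because $d(x,B_n)\to d(x,\infty)$ uniformly.

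Solving \eqref{eq:d} and \eqref{eq:tag} gives, on the appropriate blocks with $n\geq 1$,
\begin{equation}\label{eq:solve}
\rho_n=4^nd,\qquad R_{mn}=4^n(d-4^{-m}),\qquad p_n=2\cdot4^n(h-1)-1.
\end{equation}
In particular the metrics $\delta=\rho_S$ are definable. For $x\in B_n$ and $b$ in the sort of $x_i$, the distance $\delta(x_i,b)$ equals
\begin{equation}\label{eq:pi}
\pi_{n,i}(x,b)=
\begin{cases}
\rho_n(x,b) & \text{if $B_n$ is a sort block,}\\
R(x,b) & \text{if $B_n$ is an argument block,}\\
\inf_{y\in B_{P,i}}\big(R(x,y)+R(y,b)\big) & \text{if }B_n=B_P.
\end{cases}
\end{equation}
Put $\pi_n(x,\bar a)=\max_i\pi_{n,i}(x,a_i)$. Then
\[
d(z,c_n(\bar a))=\lim_{j\to\infty}\ \inf_{x\in B_n}\big(d(z,x)+j\,\pi_n(x,\bar a)\big)
\]
uniformly. Indeed, the infimum is at most $d(z,c_n(\bar a))\le2$, so only those $x$ with $\pi_n(x,\bar a)\le2/j$ matter, and by \ref{B} these are uniformly close to $c_n(\bar a)$. Hence $c_n$ is definable, and so is $P=p_P\circ c_P$.
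\end{proof}

The other direction is the only place where $r$ is used.

\begin{lem}\label{lem:imag}
On $C_{\Lc,r}$, the space $X^\A$ is a uniformly definable imaginary of $\A$, and the maps $c_n$ into it are uniformly definable.
\end{lem}

\begin{proof}
Let $u(a,b)=\min\{1,\delta(a,b)/r\}$ on $H^2$. The completed quotient of $H^2$ by $|u(a,b)-u(a',b')|$ is the closure of the range of $u$, and $u$ descends to its inclusion into $[0,1]$. It contains $\{0,1\}$, which has distance predicate $\min\{u,1-u\}$. So $\{0,1\}$ is an imaginary.

Let $W$ be the product of $\{0,1\}^\omega$ with the domains of all the $c_n$. For $w=(e,(\bar a_n)_{n<\omega})$ in $W$, put $q_k(w)=c_n(\bar a_n)$, where $n$ is least such that $e_n=1$ or $n=k$. The maps $q_k$ converge to a surjection $q:W\to X^\A$, with $d(q_k(w),q(w))\le 2\cdot4^{-k}$. For any $z\in X^\A$,
\begin{equation}\label{eq:q}
d(z,q_k(w))=\sum_{n\le k}\theta_{k,n}(e)\,d(z,c_n(\bar a_n)),
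\end{equation}
where $\theta_{k,n}(e)$ is the product of factors $e_j$ and $1-e_j$ indicating that $n$ is selected. By \eqref{eq:q} and \ref{A}, both $d(c_m(\bar a),q_k(w))$ and $d(q_k(w'),q_k(w))$ are uniformly definable, and hence so are their uniform limits. Thus $X^\A$ is the quotient of $W$ by the definable pseudo-metric $d(q(w'),q(w))$. Finally, $c_m$ is defined by $d(c_m(\bar a),z)=\inf_w\big(d(c_m(\bar a),q(w))+d(q(w),z)\big)$.
\end{proof}

\begin{prop}\label{prop:biint}
For $\A\in C_{\Lc,r}$, the structure $\A$ and the pure metric space $X^\A$ have uniformly definable imaginary expansions that are uniformly interdefinable.
\end{prop}

\begin{proof}
Expand $\A$ by the sorts used to build $W$, by $W$ and its quotient $X^\A$, and by the definable subsets $B_S$ of $X^\A$. Expand the metric space $X^\A$ by the subsets $B_S$ and by their quotients under $\rho_S$, which are the sorts of $\A$, and then build $W$ from these in the same way. The two expansions have the same sorts. Everything in the second is definable in the first, since the maps $c_S$ are, by Lemma~\ref{lem:imag}. For the converse it remains to define the predicates of $\Lc$ and the quotient map $q$ in the second expansion. Lemma~\ref{lem:decode} gives the predicates, and together with \eqref{eq:q} it gives $q$.
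\end{proof}

\begin{prop}\label{prop:preserve}
Let $\A,\B\in C_{\Lc,r}$.
\begin{enumerate}[label=(\roman*)]
\item Acting on coordinates gives a functorial bijection from the embeddings $\A\to\B$ to the isometric embeddings $X^\A\to X^\B$.
\item For a tuple or set $x$ from $X^\A$, let $\hat x$ consist of the coordinates of its members, with $\infty$ having none. For finite $x$, the type $\operatorname{tp}(x/C)$ in $X^\A$ is (uniformly) $d$-finite if and only if $\operatorname{tp}(\hat x/\hat C)$ in $\A$ is.
\item If $x\ne\infty$ and each coordinate of $x$ has a compact (respectively, finite dimensional) neighborhood in its sort, then $x$ has one in $X^\A$.
\item If every block is weakly infinite dimensional, then so is $X^\A$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) An embedding induces an isometric embedding by \ref{A}. Conversely, distances not involving $t$ are less than $\frac12$, so
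\begin{equation}\label{eq:t}
t\text{ is the only point at distance greater than $\tfrac12$ from two distinct points.}
\end{equation}
An isometric embedding therefore preserves $t$, and hence the blocks, the metrics $\rho_n$, the links, and the labels. The zeros of the links \eqref{eq:proj} and \eqref{eq:copy} determine the coordinates of each point. So the map is induced by its restriction to the sort blocks, and this restriction is an embedding of $\Lc$-structures.

(ii) We may take $\A$ to be a monster model. By Proposition~\ref{prop:biint}, $X^\A$ is one too, with the same automorphisms. An automorphism fixes $C$ pointwise exactly when it fixes $\hat C$ pointwise. By \ref{B}, for any finite tuple $y$ the map $gy\mapsto g\hat y$ is a bijection between the orbits of $y$ and $\hat y$. It is uniformly continuous in both directions, with moduli depending only on the blocks in which the entries of $y$ lie. Apply this both to $x$ and to the test tuple $\bar b$ in the definition of $d$-finiteness. Since every tuple of $\A$ is a tuple from the sort blocks, this proves the equivalence for $d$-finiteness. It also transfers uniform $d$-finiteness from $X^\A$ to $\A$.

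For the remaining implication, fix $\varepsilon$ and the length of a test tuple from $X^\A$. Entries equal to $\infty$, or lying in a block $B_n$ with $4^{-n}\le\varepsilon$, are moved at most $\varepsilon$ by every automorphism and can be discarded. There are only finitely many ways to assign blocks to the other entries, and we take the least of the corresponding values of $\eta$.

(iii) The block of $x$ is open and is homeomorphic to a finite product of sorts. Compactness and finite dimensionality of metric spaces pass to finite products \cite{Engelking}.

(iv) Given pairs $(E_j,F_j)$, choose $f_0$ by Urysohn's lemma with $f_0(\infty)\ne0$. Its zeros lie in finitely many blocks. On each of these, choose the $f_j$ for $j\ge1$ with no common zero. On the rest of $X^\A$, which is clopen, choose them by Urysohn's lemma.
\end{proof}

\section{The Encoding Theorem}

\noindent It remains to axiomatize the spaces $X^\A$ and to check effectiveness.

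\begin{thm}[Hanson]\label{thm:main}
Let $\Lc$ be a countable metric signature.
\begin{enumerate}[label=(\roman*)]
\item For each $r\in(0,1]$, $X$ is a uniformly definable imaginary on $C_{\Lc,r}$, and each $\A\in C_{\Lc,r}$ is uniformly bi-interpretable with the pure metric space $X^\A$. That is,
\begin{itemize}
\item the two have uniformly definable imaginary expansions that are uniformly interdefinable, and
\item each sort of $\A$ is in uniformly definable bijection with a definable subset of $X^\A$, and these subsets together have all of $X^\A$ in their definable closure.
\end{itemize}
Embeddings, $d$-finiteness, and uniform $d$-finiteness are preserved. Local compactness and local finite dimensionality are preserved away from the $\varnothing$-definable point $\infty$. If no sort of $\A$ and no domain of a predicate of $\A$ is strongly infinite dimensional, then neither is $X^\A$.
\item There are a theory $T_\Lc$ and a sentence $\Xi$ in the empty signature such that, for each $r\in(0,1]$, the models of $T_\Lc\cup\{\Xi\ge r\}$ are, up to isometry, exactly the spaces $X^\A$ with $\A\in C_{\Lc,r}$. The sentence $\Xi$ is computable and independent of $\Lc$. The theory $T_\Lc$ is computable uniformly in $\Lc$. Presentations of $\A$ and of $X^\A$ can be computed from one another, uniformly in $\Lc$ and independently of $r$.
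\end{enumerate}
\end{thm}

\begin{proof}
(i) The bijections are the maps $c_S$. Every point of $X^\A$ is $\infty$ or some $c_n(\bar a)$, so it lies in the definable closure of the sort blocks by Lemma~\ref{lem:decode}. The rest is Lemma~\ref{lem:imag} and Propositions~\ref{prop:biint} and~\ref{prop:preserve}.

(ii) The expressions $\chi$, $h$, $\chi_n$, \eqref{eq:solve}, and \eqref{eq:pi} are formulas in the empty signature, so they make sense in any complete metric space $N$ of diameter at most $2$. We list the axioms of $T_\Lc$ in five groups. Each consists of closed conditions true in every $X^\A$. After each group we note what it says about a model $N$.

\begin{enumerate}[label=(T\arabic*),series=ax]
\item $\chi$ is $\{0,1\}$-valued, $\sup_x\chi(x)=1$, and $\chi(x)\chi(y)d(x,y)=0$ for all $x,y$.
\end{enumerate}
So $\chi$ is the indicator of a single point $t$, and $h$ is the distance to $t$.

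\begin{enumerate}[resume*=ax]
\item $h$ takes its values in $Z$, $\sup_x\chi_n(x)=1$ for each $n$, and for $x,y\ne t$ we have $d(x,y)\le 2(h(x)+h(y)-2)$.
\end{enumerate}
So $\chi_n$ is the indicator of the non-empty closed set $N_n=h^{-1}(J_n)$. A point outside all the $N_n$ has $h=1$, and is therefore within $2\cdot4^{-n}$ of $N_n$ for every $n\ge1$. Thus $\bigcup_nN_n$ is dense in $N$.

\begin{enumerate}[resume*=ax]
\item $\rho_S\le1$ on $N_S$ for each sort $S$, and whenever the $i$th factor of $B_n$ is $S$,
\[
\sup_{x\in N_n}\ \inf_{a\in N_S}\ \sup_{b\in N_S}|\pi_{n,i}(x,b)-\rho_S(a,b)|=0.
\]
\end{enumerate}
Interpret $S$ as $N_S$ with the metric $\delta=\rho_S$. The Kuratowski map $a\mapsto\delta(a,\cdot)$ is isometric for the supremum norm, so its image is complete. Hence for each $x\in N_n$ there is a unique $x_i\in N_S$ with $\pi_{n,i}(x,\cdot)=\delta(x_i,\cdot)$. Distances between these coordinates are given by formulas: for $x\in N_n$ and $y\in N_m$ with $x_i,y_j\in N_S$,
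\[
\delta(x_i,y_j)=\sup_{b\in N_S}|\pi_{n,i}(x,b)-\pi_{m,j}(y,b)|.
\]
This lets us write Definition~\ref{defn:X} down as axioms.

\begin{enumerate}[resume*=ax]
\item On the sets $N_n$ with $n\geq1$, equations \eqref{eq:rho}, \eqref{eq:proj}, and \eqref{eq:copy} hold, and the labels and links declared to be $0$ are $0$. For each predicate $P$ and all $x,y\in N_P$,
\[
|p_P(x)-p_P(y)|\le\Delta_P\big(\max_i\delta(x_i,y_i)\big).
\]
\item $\sup_{\bar a}\inf_{x\in N_n}\pi_n(x,\bar a)=0$ for each $n$, with each $a_i$ ranging over the appropriate $N_S$.
\end{enumerate}
By (T4), the map $x\mapsto(x_i)_i$ from $N_n$ to the corresponding product of sorts is injective, and both it and its inverse are uniformly continuous. Its image is therefore complete. The image is dense by (T5), so the map is a bijection.

Use this bijection to interpret $P$ as $p_P$. The values lie in $[0,1]$ because $h(N_P)\subseteq J_P$, and the modulus $\Delta_P$ is obeyed by (T4). We obtain an $\Lc$-structure $\A$. Equation \eqref{eq:tag} holds by \eqref{eq:solve}, so by (T4) the coordinate maps combine to an isometry from $\bigcup_nN_n$ onto $X^\A\setminus\{\infty\}$. Passing to completions gives $N\cong X^\A$.

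Thus the models of $T_\Lc$ are exactly the spaces $X^\A$. The axioms are listed effectively from $\Lc$, since the distance function of $Z$ is a computable connective. The sentence
\[
\Xi=\sup_{x,y}4\chi_1(x)\chi_1(y)d(x,y)
\]
gives the diameter of $H$ and does not depend on $\Lc$.

Given a presentation of $\A$, list the points $c_n(\bar a)$ for tuples $\bar a$ of listed points. They are dense in $X^\A$, and \eqref{eq:d}--\eqref{eq:copy} compute their distances.

Conversely, take any presentation of $X^\A$. The point $t$ is isolated, so it is listed, and we find it by searching for three listed points as in \eqref{eq:t}. We can then compute $h$ and the $\{0,1\}$-valued functions $\chi_n$, and so decide which listed points lie in $B_n$. These are dense in $B_n$ because it is open. This presents the sorts. To compute $P(\bar a)$ within $\varepsilon$, find $\eta>0$ with $\Delta_P<\varepsilon$ on $[0,\eta]$. Search for listed points $x\in B_P$ and $y^i\in B_{P,i}$ with $R(x,y^i)+R(y^i,a_i)<\eta$ for every $i$. They exist by density. Then $\delta(x_i,a_i)<\eta$ for every $i$, so $p_P(x)$, which we can compute from $h(x)$, is within $\varepsilon$ of $P(\bar a)$.
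\end{proof}

This completes the proof of the main theorem. The rest of the paper concerns only the hypothesis of its dimension clause. A binary predicate can be stored as a link, and then no products are needed.

\begin{thm}\label{thm:binary}
If all predicates of $\Lc$ have arity at most $2$, then $X$ can be modified so that Theorem~\ref{thm:main} holds with the dimension hypothesis imposed on the sorts alone.
\end{thm}

\begin{proof}
For each binary $P$, find rationals $\eta_j\in(0,1]$ with $\Delta_P<2^{-j-1}$ on $[0,\eta_j]$, and put
\[
\alpha(s)=\sup_{j<\omega}2^{-j}\min\{1,s/\eta_j\}.
\]
This is continuous, vanishes at $0$, is computable from $\Delta_P$, and satisfies $\alpha(s)\ge s$ on $[0,1]$. Also $\alpha\ge\Delta_P$, since $2^{-j-1}<\Delta_P(s)\le2^{-j}$ forces $s>\eta_j$. As a supremum of metrics, $\alpha\circ\delta$ is a metric. Omit $B_P$, give $B_{P,1}$ and $B_{P,2}$ the metric $\alpha\circ\delta$ in place of \eqref{eq:rho}, and link them by $P$.

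All links are still $1$-Lipschitz in each variable, \ref{A} and \ref{B} still hold, and \eqref{eq:pi} still gives the coordinates. So the proofs above need just two changes. First, $P(a,b)$ is recovered as $R(c_{P,1}(a),c_{P,2}(b))$. In a presentation it is approximated by $R(x,y)$, for listed $x\in B_{P,1}$ and $y\in B_{P,2}$ with $R(x,a),R(y,b)<\eta$. Second, (T4) uses the new equation for the metrics of these two blocks, and says of their link that $0\le R\le1$ and
\[
|R(x,y)-R(x',y')|\le\Delta_P\big(\max\{\delta(x_1,x'_1),\delta(y_1,y'_1)\}\big).
\]
Every block is now a point or is homeomorphic to a sort, and Proposition~\ref{prop:preserve}(iv) applies.
\end{proof}

\subsection{Strong Infinite Dimensionality in Higher Arity}

Weak infinite dimensionality passes to closed subspaces and to finite topological sums, directly from the definition. It does not pass to products.

\begin{fact}[van Mill and Pol \cite{vMP}]\label{fact:vMP}
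There is a weakly infinite dimensional complete separable metric space whose square is strongly infinite dimensional.
\end{fact}

We use this to show that no encoding extends Theorem~\ref{thm:binary} to arity $3$. Below, condition (a) is part of bi-interpretability, and condition (b) spells out preservation of embeddings.

\begin{prop}\label{prop:sharp}
Let $\Lc$ have one sort and one ternary predicate $P$, with $\Delta_P(s)=s$. Let $Y$ be a uniformly definable imaginary on $C_{\Lc,r}$ such that
\begin{enumerate}[label=(\alph*)]
\item there is a definable injection $\iota:\A\to Y^\A$ whose image, together with the copy of $P$ on it, is definable from the metric of $Y^\A$, and
\item embeddings $e:\A\to\B$ functorially induce isometric embeddings $Y(e):Y^\A\to Y^\B$, extending the usual action of isomorphisms on imaginaries.
\end{enumerate}
Then $Y^\A$ is strongly infinite dimensional for some $\A\in C_{\Lc,r}$ whose sort is not.
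\end{prop}

\begin{proof}
Let $F$ be the Fano plane with the discrete metric, where $P$ is the indicator of the triples of distinct collinear points. Its automorphism group $G$ is $2$-transitive and is not the full symmetric group. Write $G_a$ for the stabilizer of $a\in F$.

\emph{Step 1: some $y\in Y^F$ is fixed by none of the groups $G_a$.} Otherwise every point of $Y^F$ has the form $\varphi(a)$ for a $G$-equivariant map $\varphi:F\to Y^F$. For two such maps $\varphi$ and $\psi$, the distance $d(\varphi(a),\psi(b))$ depends only on whether $a=b$, by $2$-transitivity. So every permutation $\sigma$ of $F$ induces a well-defined isometry $\varphi(a)\mapsto\varphi(\sigma a)$ of $Y^F$. Since $\iota$ is equivariant, (a) shows that $\sigma$ preserves $P$, a contradiction. Fix such a $y$.

\emph{Step 2: moving $y$.} For a non-empty complete metric space $M$ of diameter at most $1$, let $F[M]$ be the following structure on $F\times M$. Each fiber $\{a\}\times M$ has the metric of $M$, points in different fibers are at distance $1$, and $P$ is pulled back from $F$. Each $u\in M^F$ gives an embedding $e_u(a)=(a,u_a)$, and hence a point $y_u=Y(e_u)(y)$.

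The vector $s=(d(u_a,v_a))_{a\in F}$ determines the substructure $e_u(F)\cup e_v(F)$, together with the two embeddings, up to isomorphism. So by (b),
\[
d(y_u,y_v)=g(s)
\]
for a function $g$ on $[0,1]^F$ that does not depend on $M$. This substructure has an automorphism that exchanges $e_u$ and $e_v$ and moves no point by more than $\max_as_a$. An automorphism that moves all points little also moves all points of $Y$ little, uniformly on $C_{\Lc,r}$, because this property passes to products, subsets, and quotients by uniformly definable pseudo-metrics. Hence $g(s)\to0$ as $s\to0$.

Let $g_a(\lambda)$ be the value of $g$ at the vector with $\lambda$ in place $a$ and $0$ elsewhere. Suppose $\lambda\le\min\{1,2s_a\}$. In the Euclidean plane with its metric truncated at $1$, we can choose $u,u',v$ so that $u$ and $u'$ differ only in place $a$, by $\lambda$, and both have distance vector $s$ from $v$. So $g_a(\lambda)\le2g(s)$. Iterating this gives
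\begin{equation}\label{eq:lower}
g(s)\ge2^{-j}g_a(1)\qquad\text{whenever }s_a\ge2^{-j},\ j\ge1.
\end{equation}

\emph{Step 3: $g_a(1)>0$ for at least two points $a$.} Otherwise choose $a$ such that $g_b(1)=0$ for all $b\ne a$. Let $s$ be $0$ at $a$ and $1$ elsewhere. Changing one coordinate at a time shows that $g(s)=0$.

Given $\sigma\in G_a$, take three copies $e_0(F),e_1(F),e_2(F)$ of the set $F$, identified at $a$ and otherwise disjoint. Give their union the discrete metric, and put $e_3=e_0\circ\sigma$. For $i=0,1,2$, define $P$ on $e_i(F)\cup e_{i+1}(F)$ by pulling back along the map that sends $e_i(b)$ and $e_{i+1}(b)$ to $b$. Any two of these sets overlap in one copy of $F$, on which the definitions agree because $\sigma\in G$. Let $P$ be $0$ on all other triples. Each pair $e_i,e_{i+1}$ is in the configuration determined by $s$, so $Y(e_i)(y)=Y(e_{i+1})(y)$. Therefore $Y(e_0)(y)=Y(e_0)(\sigma y)$, and $\sigma y=y$. This contradicts the choice of $y$.

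\emph{Step 4: conclusion.} Let $M$ be the space of Fact~\ref{fact:vMP}, with its metric truncated at $1$. Take $a\ne b$ with $g_a(1),g_b(1)>0$, and fix all coordinates of $u$ other than $u_a$ and $u_b$. The map $(u_a,u_b)\mapsto y_u$ is uniformly continuous by Step 2, and it has a uniformly continuous inverse by \eqref{eq:lower}. As $M$ is complete, its image is a closed copy of $M^2$. So $Y^{F[M]}$ is strongly infinite dimensional, while $F[M]$, a sum of seven copies of $M$, is not.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Unbounded}
Ita{\"i} Ben~Yaacov.
\newblock Continuous first order logic for unbounded metric structures.
\newblock {\em Journal of Mathematical Logic}, 8(2):197--223, 2008.

\bibitem{MTFMS}
Ita{\"i} Ben~Yaacov, Alexander Berenstein, C.~Ward Henson, and Alexander Usvyatsov.
\newblock Model theory for metric structures.
\newblock In {\em Model Theory with Applications to Algebra and Analysis}, volume~2, pages 315--427. Cambridge University Press, 2008.

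\bibitem{dfinite}
Ita{\"i} Ben~Yaacov and Alexander Usvyatsov.
\newblock On $d$-finiteness in continuous structures.
\newblock {\em Fundamenta Mathematicae}, 194(1):67--88, 2007.

\bibitem{Engelking}
Ryszard Engelking.
\newblock {\em Theory of Dimensions, Finite and Infinite}.
\newblock Heldermann Verlag, 1995.

\bibitem{GK}
Su~Gao and Alexander~S. Kechris.
\newblock On the classification of Polish metric spaces up to isometry.
\newblock {\em Memoirs of the American Mathematical Society}, 161, 2003.

\bibitem{Hanson}
James Hanson.
\newblock Metric spaces are universal for bi-interpretation with metric structures.
\newblock arXiv:2103.14957, 2021.

\bibitem{Hodges}
Wilfrid Hodges.
\newblock {\em Model Theory}.
\newblock Cambridge University Press, 1993.

\bibitem{Melleray}
Julien Melleray.
\newblock Compact metrizable groups are isometry groups of compact metric spaces.
\newblock arXiv:math/0505509, 2005.

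\bibitem{vMP}
Jan van Mill and Roman Pol.
\newblock A complete $C$-space whose square is strongly infinite-dimensional.
\newblock {\em Israel Journal of Mathematics}, 154:209--220, 2006.

\bibitem{Niemiec}
Piotr Niemiec.
\newblock Isometry groups among topological groups.
\newblock arXiv:1202.3368, 2012.

\end{thebibliography}

\end{document}
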